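\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{Online Bidding Characterizes Load Balancing with Departures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online bidding is the standard abstraction of doubling, and load balancing is one of its classic applications. The known reductions turn bidding strategies into algorithms, but do not say whether the resulting guarantees are the right ones. In the first part of this work, we prove that balancing temporary unit jobs on a hierarchy of servers is \emph{equivalent} to deterministic online bidding, for every number of servers and every capacity profile. The equivalence holds even if the load balancing algorithm is randomized and knows the optimal load. As a result, the optimal competitive ratio is $4$ for unit jobs and $5$ for weighted jobs, which closes two gaps left by Bar-Noy, Freund and Naor (2001). In the second part, we study temporary jobs on related machines. We raise the lower bound from $3$ to $4$, also for randomized algorithms, and we give a deterministic $7.694$-competitive algorithm. The previous upper bounds were $10.47$ for deterministic and $9.572$ for randomized algorithms.
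\end{abstract}

\section{Introduction}
\label{sec:intro}

Many online algorithms guess an unknown quantity and raise the guess whenever it proves too small. \emph{Online bidding}~\cite{CKNY,CK} isolates this process. A strategy is an increasing sequence $X=(x_t)_{t\ge0}$ of bids, and its cost on an unknown target $u$ is
\begin{equation}
\cost(X,u)=x_0+\dots+x_t,\qquad\text{where } x_{t-1}<u\le x_t \text{ and } x_{-1}=0 .
\label{eq:cost}
\end{equation}
The best ratio of cost to target is $4$ for deterministic strategies and $e$ for randomized ones~\cite{CKNY}. Angelopoulos and Simon~\cite{AS} recently studied how far randomization and distributional predictions can improve on these guarantees. Their motivation lies in the applications of bidding, among them clustering, search and load balancing. However, an application typically uses bidding only as a design tool. An optimal bidding strategy need not give an optimal algorithm, and the benefit of randomization need not survive the transfer.

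In this work, we examine these issues for load balancing of \emph{temporary} jobs~\cite{ABK,AKPPW,Azar}. Jobs arrive one at a time. Each must be placed on a machine at once, and it stays there until it departs, at a time that is not known in advance. We write $\ALG$ for the largest load that any machine has at any time. We write $\OPT$ for the same quantity under the best offline assignment, which also may not move jobs. An algorithm is \emph{$r$-competitive} if $\E[\ALG]\le r\cdot\OPT+b$ on every input, where $b$ does not depend on the input. It is \emph{strictly} $r$-competitive if $b=0$.

We consider two models in which machines differ but constant ratios are possible. In a \emph{hierarchy}~\cite{BFN01} there are $n$ servers. A job has a weight and a \emph{level} $\ell$, and it may be placed on any of the servers $1,\dots,\ell$. The load of a server is the total weight of its active jobs. On \emph{related machines}~\cite{AKPPW}, any job may be placed anywhere, and a job of size $p$ adds $p/s$ to the load of a machine of speed $s$. The state of knowledge raises two questions.

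\medskip\noindent
$\bullet$ On a hierarchy, Bar-Noy, Freund and Naor~\cite{BFN01} obtained ratio $4$ for unit jobs and $5$ for weighted jobs, and proved a lower bound of $3$. On related machines the gap is between $3$~\cite{AKPPW} and $10.47$~\cite{BFN00}. \emph{Is the bidding constant $4$ inherent in these problems, or is it an artifact of doubling?}

\medskip\noindent
$\bullet$ If jobs can be split among servers, the optimal ratio on a hierarchy is $e$~\cite{BFN01}, which is the constant of randomized bidding. \emph{Can randomization, or a prediction of the optimal load, recover this ratio without splitting jobs?}

\subsection{Contribution}

Our main result, in Section~\ref{sec:equiv}, is an exact equivalence. Give each server of a hierarchy one capacity for the offline assignment and another for the online algorithm. The algorithm can respect its capacities on all offline-feasible inputs of unit jobs if and only if a certain bidding instance has a solution. The targets of this instance are the prefix sums of the offline capacities, and its budgets are the prefix sums of the online ones. The new direction is the necessity of bidding. We show that the dynamic program for the bidding instance, read as a schedule of arrivals and departures, is an optimal adversary.

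In Section~\ref{sec:ratios}, we answer both questions for hierarchies. For unit jobs and every $n$, the optimal competitive ratio equals the optimal deterministic bidding ratio on the targets $1,\dots,n$, which tends to $4$. For weighted jobs the optimal ratio tends to $5$. The second result needs the equivalence for non-uniform capacities: a few light jobs perturb the budgets slightly, and no bidding strategy of ratio $4$ survives the perturbation. Both lower bounds hold for randomized algorithms that are told $\OPT$. In the language of learning-augmented algorithms, a prediction of the optimal load yields no tradeoff, because the best consistency equals the best robustness.

In Section~\ref{sec:related}, we turn to related machines. We transfer the lower bound of $4$ and give a deterministic $7.694$-competitive algorithm. In Section~\ref{sec:further}, we show that the distributional bidding problem of~\cite{AS} is exactly the problem of buying server capacity at least cost. Table~\ref{tab} summarizes the ratios. We do not close the gap on related machines.

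\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Temporary jobs & Previous, deterministic & Previous, randomized & This work, both\\
\midrule
Hierarchy, unit jobs & $[3,\,4]$ & $[e,\,4]$ & $4$\\
Hierarchy, weighted jobs & $[3,\,5]$ & $[e,\,5]$ & $5$\\
Related machines & $[3,\,10.47]$ & $[e,\,9.572]$ & $[4,\,7.694]$\\
\bottomrule
\end{tabular}
\caption{Optimal competitive ratios, in the worst case over the set of machines. The previous bounds are the best that we know of; they are from~\cite{AKPPW,BFN00,BFN01,CX}.}
\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Online bidding.}
Chrobak et al.~\cite{CKNY} proved that the ratios $4$ and $e$ are tight, and the survey~\cite{CK} describes many applications. Angelopoulos and Simon~\cite{AS} computed Pareto-optimal strategies for distributional predictions and bounded the tradeoffs of randomized strategies. Degryse et al.~\cite{DSDA} determined the randomized tradeoff for every robustness of at least $2/\ln 2$.

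\paragraph{Temporary jobs.}
The model is due to Azar, Broder and Karlin~\cite{ABK}. With arbitrary assignment restrictions on $n$ servers, the optimal ratio is $\Theta(\sqrt n)$~\cite{ABK,AKPPW}. On identical machines it tends to $2$, even with randomization~\cite{AE}. For related machines, Azar et al.~\cite{AKPPW} introduced the algorithm \textsc{Slow-Fit}, which has ratio $5$ if $\OPT$ is known and $20$ otherwise, and they proved a lower bound of $3-o(1)$. Bar-Noy, Freund and Naor~\cite{BFN00} improved the upper bound to $6+2\sqrt5\approx10.47$, and to $9.572$ with randomization. Their work on hierarchies~\cite{BFN01} is the closest to ours. Crescenzi et al.~\cite{CGNPU} gave simpler algorithms for that model.

\paragraph{Permanent jobs.}
If jobs never depart, Berman, Charikar and Karpinski~\cite{BCK} achieve ratios $5.828$ (deterministic) and $4.311$ (randomized) on related machines. Chen and Xiao~\cite{CX} recently improved the former to $4.858$ and proved a randomized lower bound of $e$. Our results do not change these bounds.

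\paragraph{Origin of the techniques.}
Doubling along the server index is the idea behind the upper bounds of~\cite{AKPPW,BFN01}, and the easy direction of our equivalence generalizes it. Deleting jobs according to where the algorithm placed them is the basis of the lower bounds in~\cite{ABK,AKPPW,BFN01}. Long random inputs were used against randomized algorithms in~\cite{AE}. The threshold in Lemma~\ref{lem:rigid} is the case $r=4$ of the extendability condition of~\cite[Lemma 6]{AS}. Encoding restrictions by widely separated speeds is a standard device. Our algorithm for related machines is a variant of \textsc{Slow-Fit} that maintains a lower bound on $\OPT$, in the spirit of~\cite{BFN00,BCK}; the new part is its analysis.

\section{Load balancing on a hierarchy is a bidding problem}
\label{sec:equiv}

In this section, all jobs have unit weight. We fix integers $w_1,\dots,w_n\ge1$ and $a_1,\dots,a_n\ge0$, and we write $W_i=w_1+\dots+w_i$ and $A_i=a_1+\dots+a_i$. A bidding strategy \emph{on} a finite set of targets has all its bids in that set, and its last bid is the largest target.

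\begin{definition}
An input is \emph{$w$-feasible} if some offline assignment never has more than $w_i$ active jobs on any server $i$. An algorithm \emph{respects $a$} on an input if it never has more than $a_i$ active jobs on any server $i$.
\end{definition}

\begin{theorem}
\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Some bidding strategy $X$ on $\{W_1,\dots,W_n\}$ satisfies $\cost(X,W_i)\le A_i$ for all $i$.
\item[(ii)] Some deterministic online algorithm respects $a$ on every $w$-feasible input.
\item[(iii)] For some $\delta>0$, some randomized online algorithm respects $a$ with probability at least $\delta$ on every $w$-feasible input.
\end{enumerate}
\end{theorem}

To pass from (i) to (ii), we reserve one block of slots for each bid. The main task is to defeat every algorithm when (i) fails. To this end, we define
\begin{equation}
F_{n+1}=A_n,\qquad
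F_x=\max_{x\le c\le n}\bigl(\min\{A_x,F_{c+1}\}-W_c\bigr)\quad\text{for }x=n,\dots,1 .
\label{eq:F}
\end{equation}
Informally, $F_x$ is the most that a bidder may already have spent if it must still cover the targets $W_x,\dots,W_n$ within budget. The index $c$ stands for its next bid.

\begin{lemma}
\label{lem:F}
We have $F_1\le F_2\le\dots\le F_{n+1}$, and $F_x<A_x$ for all $x\le n$. If $F_1\ge0$, then statement (i) holds.
\end{lemma}

The adversary in Algorithm~\ref{alg:adv} gives $F_x$ a second meaning. It is the number of free slots on the first $x$ servers at the end of round $x$. If $F_1<0$, the algorithm runs out of room.

\begin{algorithm}[h]
\caption{The adversary for capacities $w$ and $a$.}
\label{alg:adv}
\begin{algorithmic}[1]
\For{$x=n,n-1,\dots,1$}
\State If $x<n$, all jobs on server $x+1$ depart.
\State While more than $A_x-F_x$ jobs are active, the oldest one departs.
\State While fewer than $A_x-F_x$ jobs are active, a job of level $x$ arrives.
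\EndFor
\Statex As soon as some server $i$ holds more than $a_i$ jobs, all jobs depart and the input ends.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:adv}
If $F_1<0$, then no deterministic algorithm respects $a$ against Algorithm~\ref{alg:adv}. Moreover, for every $c$, at most $W_c$ jobs of level at most $c$ are active at any time.
\end{lemma}

The second statement says that the active jobs could be packed at each moment separately. The offline assignment, however, cannot move jobs. The next lemma shows that this makes no difference on the inputs of our adversary.

\begin{lemma}
\label{lem:offline}
Suppose that jobs arrive in non-increasing order of level, and that for every $c$ at most $W_c$ jobs of level at most $c$ are active at any time. Then the input is $w$-feasible.
\end{lemma}

Last, an oblivious adversary can imitate an adaptive one. It guesses the moves of the algorithm, empties the machines, and tries again. The following lemma applies to both of our models, with any notion of failure that depends on the loads.

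\begin{lemma}
\label{lem:repeat}
Let $\Sigma$ be a finite set of inputs, each of which ends with no active job. Suppose that every deterministic algorithm fails on some input in $\Sigma$. Then for every randomized algorithm and every $\delta>0$, there is a concatenation of inputs from $\Sigma$ on which the algorithm fails with probability more than $1-\delta$.
\end{lemma}

\section{Optimal competitive ratios on a hierarchy}
\label{sec:ratios}

We now return to servers of equal capacity. Let $\beta_n$ denote the minimum of $\max_{1\le u\le n}\cost(X,u)/u$ over the strategies $X$ on $\{1,\dots,n\}$. The following lemma shows that a strategy of ratio $4$ has almost no slack once its bids are large.

\begin{lemma}
\label{lem:rigid}
Let $q\ge1$ be an integer, $h=2q\cdot3^{16q+2}$ and $n=2\cdot3^{16q}h$. No strategy $X$ on $\{1,\dots,n\}$ satisfies both $\cost(X,u)\le4u$ for all $u$, and $\cost(X,u)\le4u-h/q$ for all $u\ge h$.
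\end{lemma}

\subsection{Unit jobs}

Theorem~\ref{thm:main} determines the optimal guarantee for every number of servers.

\begin{theorem}
\label{thm:unit}
Consider unit jobs on a hierarchy of $n$ servers.
\begin{enumerate}
\item[(a)] If it is known that $\OPT=L$, the least load that an online algorithm can guarantee is $\lceil\beta_nL\rceil$. No randomized algorithm guarantees a smaller expected load.
\item[(b)] The optimal competitive ratio is $\beta_n$, for both deterministic and randomized algorithms, whether or not $\OPT$ is known. Moreover, $4-O(1/\log n)\le\beta_n\le4$.
\item[(c)] For every $n\ge28$, the optimal strict competitive ratio is exactly $4$.
\end{enumerate}
\end{theorem}

\subsection{Weighted jobs}

Suppose that $\OPT=1$ and that an algorithm keeps all loads slightly below $5$. Then a server can hold four jobs of weight close to $1$. Capacity $4$ is just enough for bidding, so such heavy jobs alone do not defeat the algorithm. We therefore begin with many light jobs, and we keep only those on a few crowded servers. Each of these servers now has room for just three heavy jobs. The offline assignment loses nothing, because it fits the light jobs beside the heavy ones. Lemma~\ref{lem:rigid} shows that this small loss is fatal.

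\begin{theorem}
\label{thm:weighted}
For weighted jobs on a hierarchy of $n$ servers, the optimal competitive ratio lies between $5-O(1/\log n)$ and $5$. The lower bound holds for randomized algorithms that know $\OPT$.
\end{theorem}

The upper bounds of $4$ and $5$ are due to~\cite{BFN01}. Appendix~\ref{app:ratios} includes a short proof of them for completeness.

\section{Related machines}
\label{sec:related}

We now consider $m$ machines with speeds $s_1\ge\dots\ge s_m>0$, and jobs $1,2,\dots$ with sizes $p_1,p_2,\dots$. In this section, $W_i=s_1+\dots+s_i$. We denote by $G(\sigma)$ the total speed of the machines whose speed is at least $\sigma$.

\subsection{Upper bound}

Related machines behave like a hierarchy, since a large job must go to a fast machine. The added difficulty is that the level of a job depends on $\OPT$, which grows over time.

\begin{definition}
A number $T>0$ is \emph{admissible} for a set of jobs if, for every $\pi>0$, the jobs of size at least $\pi$ in the set have total size at most $T\cdot G(\pi/T)$.
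\end{definition}

Admissibility is preserved when we increase $T$ or pass to a subset. Also, $\OPT$ is admissible for any set of simultaneously active jobs, since an optimal assignment places a job of size at least $\pi$ on a machine of speed at least $\pi/\OPT$.

Let $\xi\approx3.1462$ be the solution of $\xi-\ln\xi=2$ with $\xi>1$, and set
\[
R=(1+\sqrt\xi)^2<7.694,\qquad \eta=\frac1{1+\sqrt\xi}.
\]

\begin{algorithm}[h]
\caption{Placing job $j$ on related machines. Initially $T_0=0$.}
\label{alg:rel}
\begin{algorithmic}[1]
\State Let $T_j$ be the least number $T\ge T_{j-1}$ that is admissible for the active jobs, including $j$.
\State Place $j$ on the machine of largest index whose load, with $j$ added, is at most $R\,T_j$.
\end{algorithmic}
\end{algorithm}

The minimum in step 1 exists. Indeed, only the sizes of active jobs matter as values of $\pi$, and $T\cdot G(\pi/T)$ is non-decreasing, right-continuous and unbounded in $T$. We have $p_j/s_1\le T_j\le\OPT$. It remains to show that step 2 always finds a machine.

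Let $\nu_j=p_j/T_j$, and define
\begin{equation}
B(\nu)=\inf_{y>1}\ \frac{y}{y-1}\,G(\nu/y).
\label{eq:B}
\end{equation}
The quantity $B(\nu_j)$ plays the role of the level of job $j$. The factor $y/(y-1)$ is the overhead of geometric bidding with base $y$ on the value of $\OPT$. The base is optimized separately for each job, and only in the analysis. The next lemma is the analogue of the fact that, on a hierarchy, the active jobs of level at most $c$ weigh at most $c\cdot\OPT$.

\begin{lemma}
\label{lem:volume}
Let $J$ be a non-empty set of jobs that are active just after job $j$ arrives, and let $\nu=\min_{i\in J}\nu_i$. Then the total size of $J$ is at most $T_j\,B(\nu)$.
\end{lemma}

The following invariant says that no job is pushed too far toward the fast machines. Its proof uses all bases $y$ in an interval at once, because a machine that rejects a relatively smaller job must carry a larger load.

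\begin{lemma}
\label{lem:invariant}
Algorithm~\ref{alg:rel} places every job $j$, and it places it on a machine $i$ with $W_i\ge\eta B(\nu_j)$.
\end{lemma}

Since all loads are at most $R\,T_j\le R\cdot\OPT$, we obtain the following.

\begin{theorem}
\label{thm:upper}
Algorithm~\ref{alg:rel} is strictly $7.694$-competitive for temporary jobs on related machines.
\end{theorem}

\subsection{Lower bound}

We simulate each server of a hierarchy by a class of machines of total speed $1$, and each unit job by a packet of small jobs. The algorithm may spread a packet over several classes. To prevent this, we release more jobs than needed and keep one full packet that lies within a single class.

\begin{theorem}
\label{thm:lower}
For every $r<4$, there is a set of related machines on which no algorithm for temporary jobs is $r$-competitive. This holds for randomized algorithms that know $\OPT$.
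\end{theorem}

\section{Further applications}
\label{sec:further}

Theorem~\ref{thm:main} also applies when capacity has a price. Suppose that one slot on server $i$ costs $\pi_i$, where $1=\pi_1\ge\dots\ge\pi_n\ge\pi_{n+1}=0$, so that more capable servers are more expensive. We wish to buy capacities $a$ that some online algorithm respects on all $w$-feasible inputs of unit jobs. We also impose a limit $A_i\le rW_i$ on the over-provisioning of each prefix. Let $\mu$ be the distribution that gives probability $\pi_i-\pi_{i+1}$ to the target $W_i$.

\begin{corollary}
\label{cor:price}
The least price $\sum_i\pi_ia_i$ of such capacities equals the minimum of $\E_{z\sim\mu}[\cost(X,z)]$ over the strategies $X$ on $\{W_1,\dots,W_n\}$ with $\cost(X,W_i)\le rW_i$ for all $i$.
\end{corollary}

Up to the normalization by $\E_{z\sim\mu}[z]$, this minimum is the optimal consistency of an $r$-robust strategy under the distributional prediction $\mu$, as studied in~\cite{AS}, here for a finite set of targets. The Pareto frontier of that problem is therefore the exact tradeoff between price and over-provisioning.

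\section{Conclusion}

We showed that deterministic online bidding describes the load balancing of temporary unit jobs on a hierarchy exactly. This settles the competitive ratio for both unit and weighted jobs, and it shows that randomization and knowledge of the optimum do not help. On related machines, we improved both bounds, but the optimal ratio remains open between $4$ and $7.694$. Our analysis allows the jobs from all earlier values of the estimate to be concentrated on the same machines, and a finer treatment of these jobs may lower the upper bound. Another direction is to identify predictions that do help, for instance predictions of departure times.

\begin{thebibliography}{99}

\bibitem{AS}
S.~Angelopoulos and B.~Simon.
Learning-augmented online bidding in stochastic settings.
arXiv:2510.25582, 2025.

\bibitem{Azar}
Y.~Azar.
On-line load balancing.
In \emph{Online Algorithms: The State of the Art}, pages 178--195. Springer, 1998.

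\bibitem{ABK}
Y.~Azar, A.~Z. Broder, and A.~R. Karlin.
On-line load balancing.
\emph{Theoretical Computer Science}, 130(1):73--84, 1994.

\bibitem{AE}
Y.~Azar and L.~Epstein.
On-line load balancing of temporary tasks on identical machines.
\emph{SIAM Journal on Discrete Mathematics}, 18(2):347--352, 2004.

\bibitem{AKPPW}
Y.~Azar, B.~Kalyanasundaram, S.~Plotkin, K.~Pruhs, and O.~Waarts.
On-line load balancing of temporary tasks.
\emph{Journal of Algorithms}, 22(1):93--110, 1997.

\bibitem{BFN00}
A.~Bar-Noy, A.~Freund, and J.~Naor.
New algorithms for related machines with temporary jobs.
\emph{Journal of Scheduling}, 3(5):259--272, 2000.

\bibitem{BFN01}
A.~Bar-Noy, A.~Freund, and J.~Naor.
On-line load balancing in a hierarchical server topology.
\emph{SIAM Journal on Computing}, 31(2):527--549, 2001.

\bibitem{BCK}
P.~Berman, M.~Charikar, and M.~Karpinski.
On-line load balancing for related machines.
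\emph{Journal of Algorithms}, 35(1):108--121, 2000.

\bibitem{CX}
T.~Chen and J.~Xiao.
Improved bounds for online makespan scheduling on related machines.
arXiv:2611.38415, 2026.

\bibitem{CKNY}
M.~Chrobak, C.~Kenyon, J.~Noga, and N.~E. Young.
Incremental medians via online bidding.
\emph{Algorithmica}, 50:455--478, 2008.

\bibitem{CK}
M.~Chrobak and C.~Kenyon-Mathieu.
Competitiveness via doubling.
\emph{ACM SIGACT News}, 37(4):115--126, 2006.

\bibitem{CGNPU}
P.~Crescenzi, G.~Gambosi, G.~Nicosia, P.~Penna, and W.~Unger.
On-line load balancing made simple: Greedy strikes back.
\emph{Journal of Discrete Algorithms}, 5(1):162--175, 2007.

\bibitem{DSDA}
M.~Degryse, I.~Saakour, C.~D\"urr, and S.~Angelopoulos.
The Pareto frontier of randomized learning-augmented online bidding.
arXiv:2605.06106, 2026.

\end{thebibliography}

\appendix
\noindent{\Large\bf Appendix}

\medskip\noindent
Throughout, arrivals and departures occur at distinct times. For a bidding strategy $(x_0,\dots,x_k)$ we write $S_t=x_0+\dots+x_t$, with $S_t=0$ for $t<0$.

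\section{Proofs from Section~\ref{sec:equiv}}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Every term of the maximum in~\eqref{eq:F} is at most $A_x-W_x<A_x$, so $F_x<A_x$. The term $c=x$ is at most $F_{x+1}$. Each term with $c>x$ is at most the corresponding term for $F_{x+1}$, because $A_x\le A_{x+1}$. Hence $F_x\le F_{x+1}$.

Suppose that $F_1\ge0$. We construct the bids one at a time. We maintain that the bids so far sum to some $S\le F_x$, where $W_x$ is the smallest target not yet covered. This holds initially, with $x=1$ and $S=0$. Let $c$ attain the maximum in~\eqref{eq:F}, and bid $W_c$. Then $S+W_c\le\min\{A_x,F_{c+1}\}$. Each target $W_i$ with $x\le i\le c$ therefore costs at most $A_x\le A_i$, and the invariant holds at $c+1$. The process ends when $c=n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adv}]
Let $N_x=A_x-F_x$, which is positive by Lemma~\ref{lem:F}. As long as the input has not ended, round $x$ finishes with exactly $N_x$ active jobs, all on the servers $1,\dots,x$. This follows by induction, since step 2 clears server $x+1$ and the new jobs have level $x$. As $N_1=a_1-F_1>a_1$, some capacity is exceeded in round $1$ at the latest.

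We claim that at most $F_{x+1}-F_x$ jobs arrive in round $x$. For $x=n$, this holds because $N_n=F_{n+1}-F_n$. For $x<n$, step 2 removes at most $a_{x+1}$ jobs, so at least
\[
N_{x+1}-a_{x+1}=A_x-F_{x+1}
\]
jobs remain. If step 3 removes a job, then none arrives, and the claim follows from $F_x\le F_{x+1}$. Otherwise, at most $N_x-(A_x-F_{x+1})=F_{x+1}-F_x$ jobs arrive.

It suffices to bound the number of active jobs just after an arrival, say in round $x$. There are no jobs of level less than $x$. For $c\ge x$, the jobs of level at most $c$ arrived in the rounds $c,\dots,x$, so by the claim there are at most $F_{c+1}-F_x$ of them. In addition, at most $A_x-F_x$ jobs are active in total. The number of active jobs of level at most $c$ is thus at most
\[
\min\{A_x,F_{c+1}\}-F_x\le W_c,
\]
where the inequality is~\eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offline}]
We may assume that every job eventually departs. Give server $i$ the slots $W_{i-1}+1,\dots,W_i$, where $W_0=0$. A \emph{successor} of a job $j$ of level $\ell$ is either one of the slots $1,\dots,W_\ell$, or a job that arrives after $j$ departs.

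We use Hall's theorem to give all jobs distinct successors. Let $J$ be a non-empty set of jobs, let $c$ be its largest level, and let $d$ be its earliest departure time. The successors of the jobs in $J$ are the first $W_c$ slots and all $z$ jobs that arrive after time $d$. The jobs of $J$ that arrive before $d$ are all active just before $d$, so there are at most $W_c$ of them. Hence $|J|\le W_c+z$, which is Hall's condition.

Starting from any job and following successors, we meet jobs with increasing arrival times and finally a slot. Assign the job to this slot. Since the chosen successors are distinct, the jobs assigned to one slot form a single chain, so their lifetimes are disjoint. The last job of the chain is allowed on the server of the slot. The other jobs of the chain arrived earlier, so their levels are at least as large, and they are allowed there as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repeat}]
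Concatenate $M$ inputs drawn independently and uniformly from $\Sigma$. Fix the random bits of the algorithm and the first $i-1$ inputs. On the $i$-th input, the algorithm acts as a deterministic algorithm that starts from empty machines. It therefore fails with conditional probability at least $1/|\Sigma|$. The probability that it never fails is at most $(1-1/|\Sigma|)^M$, which is less than $\delta$ for large $M$. By averaging, some fixed concatenation has the same property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (i) holds, with bids $x_t=W_{c_t}$, and let $c_{-1}=0$. Number the online slots $1,\dots,A_n$ in the order of the servers. Reserve the $x_t$ slots $S_{t-1}+1,\dots,S_t$ for the jobs whose level lies in $(c_{t-1},c_t]$. We have
\[
S_t=\cost(X,W_{c_{t-1}+1})\le A_{c_{t-1}+1},
\]
so these slots lie on the servers $1,\dots,c_{t-1}+1$, all of which these jobs may use. On a $w$-feasible input, at most $W_{c_t}=x_t$ such jobs are active at a time. Hence each of them finds a free reserved slot. This proves (ii), which trivially implies (iii).

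Suppose now that (i) fails. By Lemma~\ref{lem:F}, $F_1<0$. Let $\Sigma$ be the set of inputs that Algorithm~\ref{alg:adv} can produce. This set is finite, since at most $F_{n+1}-F_1$ jobs arrive and each has finitely many placements. By Lemmas~\ref{lem:adv} and~\ref{lem:offline}, every input in $\Sigma$ is $w$-feasible, and every deterministic algorithm exceeds its capacities on one of them. A concatenation of such inputs is again $w$-feasible, so Lemma~\ref{lem:repeat} shows that (iii) fails.
\end{proof}

\section{Proofs from Section~\ref{sec:ratios}}
\label{app:ratios}

Our lower bounds use inputs with $\OPT\le L$ for a value $L$ that is fixed in advance. We can make $\OPT$ exactly $L$ by first loading the first machine to $L$ with jobs that then depart. On a hierarchy, we use jobs of level $1$; on related machines, we use one job of size $Ls_1$. Hence the lower bounds also apply to algorithms that know $\OPT$.

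\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Suppose that $X=(x_0,\dots,x_k)$, with $x_k=n$, satisfies both conditions. The target $x_t+1$ gives $S_{t+1}\le4x_t+4$ for $-1\le t<k$. Since $S_t\ge x_t$, it follows that
\begin{equation}
x_{t+1}+2\le3(x_t+2),\qquad\text{and so}\qquad x_t\le2\cdot3^{t+1}.
\label{eq:growth}
\end{equation}

We use the following observation. Let $Z_t=S_t+\kappa$ for a constant $\kappa$, and let $\rho_t=Z_t/x_t$. Suppose that $t<k$, $Z_t>0$ and $Z_{t+1}\le4x_t$. Then $\rho_t<4$, and
\begin{equation}
\rho_{t+1}=\frac{Z_{t+1}}{Z_{t+1}-Z_t}\ge\frac{4x_t}{4x_t-Z_t}=\phi(\rho_t),
\qquad\text{where }\phi(\rho)=\frac4{4-\rho}.
\label{eq:phi}
\end{equation}
The function $\phi$ is increasing on $[0,4)$, and it satisfies
\[
\phi\Bigl(2-\frac2j\Bigr)=2-\frac2{j+1}\quad(j\ge1),\qquad
\phi\Bigl(2+\frac2j\Bigr)=2+\frac2{j-1}\quad(j\ge2).
\]

First take $\kappa=-4$. Then $Z_{t+1}\le4x_t$ for all $t<k$, and $Z_2\ge1+2+3-4>0$. By~\eqref{eq:phi} and induction, $(S_t-4)/x_t\ge2-2/(t-1)$ for all $t\ge2$. Let $\tau$ be the first index with $x_\tau\ge h$. From~\eqref{eq:growth}, we get $x_\tau\le4h$ and $\tau-1\ge16q$. Hence $(S_\tau-4)/x_\tau\ge2-1/(8q)$.

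Next take $\kappa=-4+h/q$. The second condition of the lemma gives $Z_{t+1}\le4x_t$ for $\tau\le t<k$. Furthermore,
\[
\rho_\tau\ge2-\frac1{8q}+\frac{h}{q\,x_\tau}\ge2+\frac1{8q}=2+\frac2{16q}.
\]
By~\eqref{eq:phi}, we have $\rho_{\tau+i}\ge2+2/(16q-i)$ for all $i\le16q-1$ with $\tau+i\le k$. For $i=16q-1$ this bound equals $4$, so no further bid is possible. Therefore $k\le\tau+16q-1$, and~\eqref{eq:growth} gives
\[
x_k<3^{16q-1}(4h+2)\le2\cdot3^{16q}h=n,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds $4$ and $5$ of~\cite{BFN01}]
Let $T$ be the maximum, over all times so far and all $c$, of the active weight of level at most $c$ divided by $c$. For unit jobs, round $T$ up to an integer. In both cases $T\le\OPT$. Place a job of level $\ell$ on the server $i\le\ell$ of largest index whose load is less than $4T$.

We show by induction that this server exists and that $i>\ell/2$. If not, all servers in $(\ell/2,\ell]$ have load at least $4T$, so together they carry weight at least $2\ell T$. By induction, their jobs have level at most $2\ell-1$, so these jobs weigh at most $(2\ell-1)T$. This is a contradiction. No job weighs more than $\OPT$, so loads never exceed $5\cdot\OPT$. For unit jobs, they never exceed $4T\le4\cdot\OPT$.
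\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
(a) Apply Theorem~\ref{thm:main} with $w_i=L$ and $a_i=C$ for all $i$. After scaling by $L$, statement (i) says that $C\ge\beta_nL$. Thus the load $\lceil\beta_nL\rceil$ can be guaranteed. For $C=\lceil\beta_nL\rceil-1$, statement (iii) fails. So for every randomized algorithm and every $\delta>0$, some input forces load at least $\lceil\beta_nL\rceil$ with probability more than $1-\delta$.

\smallskip
(b) The lower bound of $\beta_n$ follows from (a) as $L\to\infty$. For the upper bound, let $X$ attain $\beta=\beta_n$. A job belongs to group $t$ if its level lies in $(x_{t-1},x_t]$. Let $\theta_{t,i}$ be the length of
\[
(S_{t-1}/\beta,\ S_t/\beta]\ \cap\ (i-1,\ i].
\]
Since $S_t/\beta\le x_{t-1}+1$, every job of group $t$ may use every server with $\theta_{t,i}>0$. Moreover, $\sum_i\theta_{t,i}=x_t/\beta$ and $\sum_t\theta_{t,i}\le1$.

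Let $n_{t,i}$ be the number of active jobs of group $t$ on server $i$. Place a new job of group $t$ on a server with $\theta_{t,i}>0$ that minimizes $n_{t,i}/\theta_{t,i}$. At most $x_t\cdot\OPT$ jobs of the group are active, so this minimum is at most $\beta\cdot\OPT$. Hence $n_{t,i}\le\beta\theta_{t,i}\OPT+1$ at all times. Summing over the at most $n$ groups gives $\ALG\le\beta\cdot\OPT+n$. This algorithm does not need to know $\OPT$.

Bidding the powers of $2$, with the last bid lowered to $n$, shows that $\beta_n\le4$. Truncating a strategy in the same way shows that $\beta_n$ is non-decreasing in $n$. A strategy of ratio $4-1/q$ would satisfy both conditions of Lemma~\ref{lem:rigid}. Thus $\beta_n>4-1/q$ for some $n=2^{O(q)}$, which gives $\beta_n\ge4-O(1/\log n)$.

\smallskip
(c) The upper bound was proved above. By (a) with $L=1$, it remains to show that $\beta_n>3$ for $n\ge28$. A strategy of ratio $3$ satisfies $S_t\le3(S_{t-1}-S_{t-2})+3$ for all $t\le k$, including negative $t$. Applying this inequality four times gives
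\[
x_t\le2S_{t-1}-3S_{t-2}+3\le3S_{t-2}-6S_{t-3}+9\le3S_{t-3}-9S_{t-4}+18\le27-9S_{t-5}\le27 .
\]
Such a strategy therefore never reaches the target $28$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Fix an integer $q\ge10$, and let $h$ and $n$ be as in Lemma~\ref{lem:rigid}; note that $q$ divides $h$. We describe an adaptive adversary that forces a load above $5-10/q$ while $\OPT\le1$. As soon as this load is exceeded, all jobs depart and the input ends.

\smallskip\noindent
\emph{Stage 1.} Release $qh$ \emph{light} jobs of weight $1/q$ and level $h$. Call a server \emph{crowded} if it receives at least $q-5$ of them, and let $M$ be the number of crowded servers. Each server receives fewer than $5q$ light jobs, so
\[
qh\le5qM+(q-6)h,\qquad\text{and hence}\qquad M\ge h/q .
\]
Select $h/q$ crowded servers, and keep exactly $q-5$ light jobs on each of them until the end of the input. All other light jobs depart.

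\smallskip\noindent
\emph{Stage 2.} We now use \emph{heavy} jobs of weight $1-1/q$. Five heavy jobs weigh $5-5/q$. Four heavy jobs on a selected server give load $5-9/q$. Both values exceed $5-10/q$. The algorithm must therefore keep at most $a_i$ heavy jobs on server $i$, where $a_i=3$ if $i$ is selected and $a_i=4$ otherwise. All selected servers have index at most $h$, so $A_u\le4u$ for all $u$, and $A_u=4u-h/q$ for $u\ge h$.

Let $w_i=1$ for all $i$. By Lemma~\ref{lem:rigid}, statement (i) of Theorem~\ref{thm:main} fails, so $F_1<0$. Run Algorithm~\ref{alg:adv} with heavy jobs in place of unit jobs, ignoring the light ones. By Lemma~\ref{lem:adv}, some load exceeds $5-10/q$.

\smallskip\noindent
\emph{The offline assignment.} By Lemmas~\ref{lem:adv} and~\ref{lem:offline}, the heavy jobs can be assigned so that each server holds at most one of them at a time. At most $h$ light jobs survive Stage~1. Place them on distinct servers among the first $h$, and distribute the other light jobs so that each of these servers gets at most $q$ light jobs in total. The load is then at most $1$ in both stages. If the input ends during Stage~1, we simply place at most $q$ light jobs on each of the first $h$ servers.

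\smallskip
The adversary can produce only finitely many inputs. By Lemma~\ref{lem:repeat}, for every randomized algorithm and every $\delta>0$, some input has $\OPT\le1$ and $\E[\ALG]\ge(1-\delta)(5-10/q)$. Scaling all weights removes the effect of an additive constant. Additional servers do not help, since all levels are at most $n$. As $n=2^{O(q)}$, the theorem follows.
\end{proof}

\section{Proofs from Section~\ref{sec:related}}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
For $\Lambda>0$, let $V(\Lambda)$ be the total size of the jobs $i\in J$ with $T_i\le\Lambda$. Let $v=\sup_{\Lambda>0}V(\Lambda)/\Lambda$. This is finite, because $V$ is bounded and vanishes for small $\Lambda$.

Fix $y>1$ and $\Lambda>0$, and consider the jobs $i\in J$ with $\Lambda/y<T_i\le\Lambda$. None of them has departed when $j$ arrives, so they are all active when the last of them arrives. The estimate at that moment is at most $\Lambda$, and therefore $\Lambda$ is admissible for these jobs. Each of them has size $p_i\ge\nu T_i>\nu\Lambda/y$, so their total size is at most $\Lambda\,G(\nu/y)$. It follows that
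\[
V(\Lambda)\le\Lambda\,G(\nu/y)+V(\Lambda/y)\le\Lambda\bigl(G(\nu/y)+v/y\bigr).
\]
Taking the supremum over $\Lambda$ gives $v(1-1/y)\le G(\nu/y)$. Since $y>1$ was arbitrary, $v\le B(\nu)$. The total size of $J$ is $V(T_j)\le T_jv\le T_jB(\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Let $\gamma=R-1/\eta=\xi+\sqrt\xi$, and note that $(1-\eta)\gamma=\xi>1$. We argue by induction on $j$. Write
\[
T=T_j,\qquad\nu=\nu_j,\qquad B=B(\nu),\qquad z=\eta B,\qquad H(y)=G(\nu/y).
\]
Thus $H(y)$ is the total speed of the machines to which $j$ would add load at most $yT$. Since $\nu\le s_1$, we have $B\ge s_1>0$. From~\eqref{eq:B},
\begin{equation}
H(y)\ge B\,(1-1/y)\qquad\text{for all }y>1 .
\label{eq:H}
\end{equation}
In particular $H(\gamma)>z$, because $1-1/\gamma>\eta$. Let $k\ge1$ be the index with $W_k=H(\gamma)$.

If $j$ fits on some machine $i$ with $W_i\ge z$, we are done, since the algorithm takes the largest index on which $j$ fits. Suppose that it fits on none of them. Let $P$ be the total size of the jobs on the machines $1,\dots,k$ just before $j$ arrives. We bound $P$ from both sides.

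\smallskip\noindent
\emph{Upper bound.} By induction, every job $j'$ on these machines satisfies $\eta B(\nu_{j'})\le W_k$. The same holds for $j$, since $z<W_k$. Lemma~\ref{lem:volume}, applied to these jobs together with $j$, gives
\begin{equation}
P+p_j\le T\,W_k/\eta .
\label{eq:Pupper}
\end{equation}

\noindent
\emph{Lower bound.} Identify machine $i$ with the interval $(W_{i-1},W_i]$, where $W_0=0$. For $\omega$ in this interval, let $y(\omega)=\nu/s_i$. Then $y(\omega)\le t$ if and only if $\omega\le H(t)$. Every $\omega\in(z,W_k]$ lies in a machine $i\le k$ with $W_i\ge z$. Since $j$ does not fit there, the load of this machine exceeds $T(R-y(\omega))$. The size held by a machine is its load times its speed, so
\[
P\ge T\int_z^{W_k}\bigl(R-y(\omega)\bigr)\,d\omega
=T\left(\frac{W_k-z}{\eta}+\int_z^{W_k}\bigl(\gamma-y(\omega)\bigr)\,d\omega\right).
\]
On this range, $y(\omega)\le\gamma$. Exchanging the order of integration and using~\eqref{eq:H}, we obtain
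\begin{align*}
\int_z^{W_k}\bigl(\gamma-y(\omega)\bigr)\,d\omega
&=\int_0^\gamma\max\{H(t)-z,\,0\}\,dt\\
&\ge B\int_{1/(1-\eta)}^{\gamma}\Bigl(1-\eta-\frac1t\Bigr)\,dt
=B\,(\xi-1-\ln\xi)=B .
\end{align*}
Since $z/\eta=B$, we conclude that $P\ge T\,W_k/\eta$. This contradicts~\eqref{eq:Pupper}, because $p_j>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix integers $n$ and $L$, and let $C=\lceil\beta_nL\rceil-1$ and $K=4L$, so that $C<K$. For $i=1,\dots,n$, class $i$ consists of $K^i$ machines of speed $K^{-i}$, so it has total speed $1$. A \emph{packet} of level $x$ consists of $K^x$ jobs of size $K^{-x}$, so it has total size $1$. We force a load above $C$ while $\OPT\le L+1$. As soon as a load exceeds $C$, all jobs depart and the input ends.

Run Algorithm~\ref{alg:adv} with $w_i=L$ and $a_i=C$. Since $C<\beta_nL$, Lemma~\ref{lem:F} gives $F_1<0$. To simulate the arrival of a unit job of level $x$, release $xK^x$ jobs of size $K^{-x}$. One such job would give load at least $K>C$ to a machine in a class beyond $x$. Hence all of them are placed in the classes $1,\dots,x$, and some class $i$ receives at least $K^x$ of them. Keep $K^x$ jobs in the first such class as a packet, and let the other new jobs depart. Regard the unit job as placed on server $i$. When the unit job departs, so does its packet.

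A class whose machines all have load at most $C$ holds at most $C$ packets. By Lemma~\ref{lem:adv}, some load must therefore exceed $C$.

By Lemmas~\ref{lem:adv} and~\ref{lem:offline}, the kept packets can be assigned to classes so that each class holds at most $L$ of them at a time, and a packet of level $x$ goes to a class $i\le x$. Spread such a packet evenly over its class. Each machine gets $K^{x-i}$ of its jobs, which adds load exactly $1$. The other jobs of a batch of level $x$ form at most $x$ packets, even if the input ends during the batch. Place at most one of these packets on each of the classes $1,\dots,x$. They depart before the next batch arrives, so $\OPT\le L+1$.

The adversary can produce only finitely many inputs. By Lemma~\ref{lem:repeat}, for every randomized algorithm and every $\delta>0$, some input has $\O\ALG$ replaced by the bounds
\[
\OPT\le L+1\qquad\text{and}\qquad\E[\ALG]\ge(1-\delta)(\beta_nL-1).
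\]
By Theorem~\ref{thm:unit}(b), we can choose $n$ and $L$ so that $(\beta_nL-1)/(L+1)>r$. Scaling all sizes removes the effect of an additive constant.
\end{proof}

\section{Proof from Section~\ref{sec:further}}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
Summation by parts gives $\sum_i\pi_ia_i=\sum_i(\pi_i-\pi_{i+1})A_i$. Suppose that the capacities $a$ can be respected and that $A_i\le rW_i$ for all $i$. Theorem~\ref{thm:main} gives a strategy $X$ with $\cost(X,W_i)\le A_i\le rW_i$, and its expected cost under $\mu$ is at most the price of $a$.

Conversely, given a strategy $X$ with $\cost(X,W_i)\le rW_i$ for all $i$, set $A_i=\cost(X,W_i)$. These are non-decreasing integers, so they define capacities $a_i\ge0$. By Theorem~\ref{thm:main}, some online algorithm respects them, and their price is $\E_{z\sim\mu}[\cost(X,z)]$.
\end{proof}

\end{document}
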